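\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pl}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Large-time behavior without strict convexity]
{Large-time behavior of weakly coupled systems of Hamilton--Jacobi equations
without strict convexity}
\author{Claude}
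\date{Autonomous unpublished manuscript}
\keywords{Large-time behavior; Hamilton--Jacobi equations; weakly coupled systems;
ergodic problem; Aubry set; viscosity solutions}
\subjclass[2020]{35B40, 35F21, 49L25}

\begin{abstract}
We study the large-time behavior of weakly coupled systems of Hamilton--Jacobi
equations on the torus with continuous, coercive and convex Hamiltonians.
Convergence to asymptotic solutions is known when all the Hamiltonians are strictly
convex. We give a necessary and sufficient condition for convergence. We deduce that
it is enough for one Hamiltonian to be strictly convex, or for one to be of eikonal
type, and that the coupling can force convergence even when each equation alone has
time-periodic solutions. We also obtain a pointwise condition on the Hamiltonians
which is optimal for two equations, and for any number of equations with
differentiable Hamiltonians. An example shows that convexity of the remaining
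Hamiltonians cannot be dropped, even when one of them is uniformly convex.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Optimal control problems in which the running cost switches at random among $m$ states
lead to the weakly coupled system
\begin{equation}\tag{C}
\begin{cases}
(u_j)_t+H_j(x,Du_j)+(Bu)_j=0 & \text{in } \T^n\times(0,\infty),\\
u_j(\cdot,0)=g_j & \text{on } \T^n,
\end{cases}
\end{equation}
for $j\in I:=\{1,\dots,m\}$, where $m\ge1$, $\T^n=\R^n/\Z^n$ and
\[
(Bu)_j:=\sum_{k\ne j}c_{jk}(x)(u_j-u_k).
\]
Our aim is to decide when its solutions converge as $t\to\infty$. The standing
assumptions are the following.
\begin{itemize}
\item[(A1)] $H_j\in C(\T^n\times\R^n)$, and $H_j(x,p)\to\infty$ as $|p|\to\infty$,
uniformly in $x$.
\item[(A2)] $p\mapsto H_j(x,p)$ is convex for every $x\in\T^n$.
\item[(A3)] The $c_{jk}$ are continuous and nonnegative. For every $x\in\T^n$ and every
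nonempty $J\subsetneq I$ there are $j\in J$ and $k\notin J$ with $c_{jk}(x)>0$.
\end{itemize}
Solutions are understood in the viscosity sense. Indices are denoted by $j,k,l$, and $i$
is the imaginary unit.

There is exactly one constant $c$ for which the ergodic problem
\begin{equation}\tag{E}
H_j(x,Dv_j)+(Bv)_j=c\quad\text{in }\T^n,\qquad j\in I,
\end{equation}
has a solution. We say that (C) has the \emph{convergence property} if, for every
$g\in C(\T^n)^m$, the function $u(\cdot,t)+ct$ converges uniformly to a solution of (E)
as $t\to\infty$. Mitake and Tran \cite{MT} and Nguyen \cite{N} established this property
when every $H_j$ is strictly convex. Convexity alone is not enough:
$u_1=\dots=u_m=(2\pi)^{-1}\sin2\pi(x-t)$ is a solution when $n=1$ and $H_j=|p+1|-1$.

Two notions are needed to describe the obstruction. A subsolution $v$ of (E) is
\emph{strict at} $(x,j)$ if $H_j(\cdot,Dv_j)+(Bv)_j\le c-\del$ a.e.\ near $x$ for some
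$\del>0$. The \emph{Aubry set} $\cA$ is the closed set of points $x$ such that no
subsolution is strict at $(x,j)$ for any $j$ (see \cite{DZ}). A \emph{mode} is a triplet
$(\om,v,\phi)$, with $\om>0$ and Lipschitz functions $v:\T^n\to\R^m$,
$\phi:\T^n\to\C^m$, such that $v+\re(e^{i\om t}\phi)-ct$ is a subsolution of the
equations in (C). By convexity, this is the stationary condition
\begin{equation}\label{mode}
H_j\big(x,Dv_j+\re(\zeta D\phi_j)\big)+(Bv)_j
+\re\big(\zeta(i\om\phi_j+(B\phi)_j)\big)\le c\quad\text{a.e.\ in }\T^n
\end{equation}
for all $j\in I$ and all $\zeta\in\C$ with $|\zeta|\le1$. In particular, $v$ is a
subsolution of (E).

\begin{thm}[Main Result]\label{thm:main}
Assume {\rm(A1)--(A3)}. The following are equivalent.
\begin{itemize}
\item[(i)] {\rm(C)} has the convergence property.
\item[(ii)] If $u$ solves {\rm(C)} and $u+ct$ is periodic in $t$, then $u+ct$ is
independent of $t$.
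\item[(iii)] Every mode $(\om,v,\phi)$ satisfies $\phi=0$ on $\cA$.
\end{itemize}
\end{thm}

Condition (iii) can be verified from very little information. One equation of the system
is enough.

\begin{thm}\label{thm:one}
Assume {\rm(A1)--(A3)}. Then {\rm(C)} has the convergence property if one of the
following holds for a single index $j$.
\begin{itemize}
\item[(a)] $H_j(x,\cdot)$ is strictly convex for every $x\in\T^n$.
\item[(b)] $H_j(x,p)\ge H_j(x,0)$ for all $(x,p)\in\T^n\times\R^n$.
\item[(c)] For every $f\in C(\T^n)$, the scalar equation $w_t+H_j(x,Dw)+f(x)=0$ has the
convergence property.
\end{itemize}
\end{thm}

Convergence can also be produced by the coupling. We say that convex functions
$h_j:\R^n\to\R$, $j\in J$, are \emph{resonant at the levels} $(a_j)_{j\in J}$ if there
are $p_j,\xi_j,q_j\in\R^n$ and $\al>0$ such that
\begin{equation}\label{res}
h_j(p_j)=a_j,\qquad q_j\in\pl h_j(p_j+\xi_j)\cap\pl h_j(p_j-\xi_j),\qquad
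\xi_j\cdot q_k=\al\quad\text{for all }j,k\in J.
\end{equation}
Thus each graph contains a rising segment, $h_j(p_j+s\xi_j)=a_j+s\al$ for $|s|\le1$, and
these segments are compatible with all the velocities $q_k$. We call the family
$(h_j)_{j\in J}$ \emph{admissible} if $J$ has one or two elements, or if every $h_j$ is
differentiable outside the set of its minimizers. For $x\in\cA$ we put
$a_j(x):=c-(Bv)_j(x)$, where $v$ is a subsolution of (E). By Lemma \ref{lem:rigid} this
does not depend on $v$.

\begin{thm}\label{thm:res}
Assume {\rm(A1)--(A3)}. Suppose that for every $x$ in a dense subset of $\cA$ there is a
nonempty $J\subset I$ such that $(H_j(x,\cdot))_{j\in J}$ is admissible and is not
resonant at the levels $(a_j(x))_{j\in J}$. Then {\rm(C)} has the convergence property.
\end{thm}

For example, let $m=2$ and $H_j=b_j(x)|p+P_j(x)|+f_j(x)$ with $b_j>0$. In \eqref{res} we
must have $q_j=b_j\nu_j$ with $|\nu_j|=1$, and $\xi_j$ parallel to $\nu_j$. This gives
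$b_1=b_2\,\nu_1\cdot\nu_2$ and $b_2=b_1\,\nu_1\cdot\nu_2$, so that $b_1=b_2$. Hence the
system has the convergence property whenever $b_1(x)\ne b_2(x)$ for all $x$, although
both uncoupled equations may have traveling waves.

The last theorem shows in which sense these results are sharp.

\begin{thm}\label{thm:sharp}
\mbox{}
\begin{itemize}
\item[(i)] Let $h_1,\dots,h_m$ be an admissible family of coercive convex functions on
$\R^n$. The family is not resonant at any levels if and only if {\rm(C)} has the
convergence property for all couplings satisfying {\rm(A3)} and all Hamiltonians
\[
H_j(x,p)=h_j\big(M(x)p+P_j(x)\big)+f_j(x)
\]
with continuous $M:\T^n\to GL_n(\R)$, $P_j:\T^n\to\R^n$ and $f_j:\T^n\to\R$.
\item[(ii)] Assume {\rm(A1)--(A3)}, with $H_j$ and $c_{jk}$ independent of $x$. The
convergence property fails if and only if there are $\kappa\in\Z^n\setminus\{0\}$ and
$\beta\ne0$ such that $H_j(s\kappa)=H_j(0)+\beta s$ for all $j\in I$ and all small $|s|$.
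\item[(iii)] Let $n=m=2$ and $c_{12}=c_{21}=1$. There are a smooth, uniformly convex
$H_1$ and a continuous, coercive $H_2$ for which {\rm(C)} has a smooth solution that is
periodic and not constant in $t$.
\end{itemize}
\end{thm}

Every pair of convex functions is admissible. So for two equations, which is the basic
setting of \cite{MT}, nonresonance is the exact substitute for strict convexity in the
sense of Theorem \ref{thm:sharp}(i). For $m\ge3$ we do not know whether admissibility can
be removed from Theorems \ref{thm:res} and \ref{thm:sharp}(i). It is not used in the
other statements.

For a single equation, convergence was proved by Namah and Roquejoffre \cite{NR} for
Hamiltonians as in Theorem \ref{thm:one}(b), and by Fathi \cite{F} for smooth uniformly
convex ones. Davini and Siconolfi \cite{DS} and Ishii \cite{I} treated continuous,
strictly convex Hamiltonians, and \cite{DS} also contains results without strict
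convexity. Barles and Souganidis \cite{BS} and Barles, Ishii and Mitake \cite{BIM} found
sufficient conditions which allow some nonconvex Hamiltonians. For a convex Hamiltonian
independent of $x$, Panov \cite{P} characterized convergence to constants. Theorem
\ref{thm:sharp}(ii) is close to his result when $m=1$.

For systems, the first results are those of Camilli, Ley, Loreti and Nguyen \cite{CLLN}
and of Mitake and Tran \cite{MT1}, followed by \cite{MT,N}. Cagnetti, Gomes, Mitake and
Tran \cite{CGMT} allowed degenerate diffusions when all the $H_j$ are smooth and
uniformly convex. These theorems impose a structural condition beyond convexity on every
equation. For eikonal Hamiltonians $H_j=F_j(x,p)-f_j(x)$, with $F_j\ge F_j(x,0)=0$
convex but not strictly convex, the results of \cite{CLLN,MT1,N} require a common minimum
point of the $f_j$. Even then, the case of different minimum values and $x$-dependent
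coupling is stated as open in \cite{N}. Theorem \ref{thm:one}(b) removes these
restrictions. Nguyen also showed that convergence passes from a scalar equation to the
system when all the $H_j$ coincide; compare Theorem \ref{thm:one}(c). We do not recover
the second-order results of \cite{CGMT} or the nonconvex cases of \cite{N}.

Our method is Fourier analysis in time. Limit solutions are almost periodic, which is a
general feature of contraction semigroups going back to Dafermos and Slemrod \cite{DaSl}.
Averaging such a solution against the nonnegative weight $1+\cos\om t$ preserves the
subsolution property and isolates one frequency. This produces a mode. We then show that
on $\cA$ the components of $\phi$ coincide and rotate at the rate $\om$ along
deterministic extremal curves of each single equation. No representation formula for the
system is used. The facts about $\cA$ in Section \ref{sec:prelim} are, for stationary
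subsolutions, due to Davini and Zavidovique \cite{DZ}, and the use of scalar discounted
equations and their optimal curves follows Siconolfi and Zabad \cite{SZ}. We include
proofs of the versions that we need. A finite-dimensional analogue of the description of
periodic orbits by a critical set is the spectral theorem of Akian and Gaubert \cite{AG}.

Section \ref{sec:prelim} collects preliminary material, and Section \ref{sec:curves}
constructs the extremal curves. Theorem \ref{thm:main} is proved in Section
\ref{sec:crit}, Theorems \ref{thm:one} and \ref{thm:res} in Section \ref{sec:conv}, and
Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:conv} we assume (A1)--(A3). Replacing $H_j$ by
$H_j-c$, we take $c=0$. Inequalities, suprema and infima of vectors are taken
componentwise, and $\|\cdot\|$ is the norm of $C(\T^n)^m$. We set
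$L_j(x,q):=\sup_p\{p\cdot q-H_j(x,p)\}\in(-\infty,\infty]$.

We use the following known facts. See \cite{CLLN,DZ,N} for (P1) and (P2), and
\cite{DS,I} for (P3).
\begin{itemize}
\item[(P1)] Problem (C) has a unique solution. It is bounded, and it is Lipschitz on
$\T^n\times[0,\infty)$ if $g$ is Lipschitz. The comparison principle holds, and
$\|u(\cdot,t)-\tilde u(\cdot,t)\|$ is nonincreasing for any two solutions. The
subsolutions $v$ of (E) are equi-Lipschitz, and $|v_j-v_k|$ is bounded independently
of $v$.
\item[(P2)] A Lipschitz function is a subsolution of (C) or (E) if and only if it
satisfies the inequalities a.e. Hence convex combinations of Lipschitz subsolutions are
subsolutions. For bounded equi-Lipschitz families, locally uniform limits and suprema of
subsolutions are subsolutions, and infima of supersolutions are supersolutions.
\item[(P3)] Let $f\in C(\T^n)$, and let $w$ be a scalar Lipschitz function with
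$w_t+H_j(x,Dw)\le f(x)$ a.e. Along every Lipschitz curve $\gam$,
\begin{equation}\label{dom}
\frac{d}{ds}w(\gam(s),s)\le L_j(\gam,\dot\gam)+f(\gam)\quad\text{a.e.}
\end{equation}
If $w=w(x)$ and equality holds a.e., then for a.e.\ $s$ we have
$\dot\gam\in\pl_pH_j(\gam,p)$ for some $|p|\le\|Dw\|_\infty$. If $w=w(x)$ is a solution of
$H_j(x,Dw)=f$, then for every $x$ there is a Lipschitz curve
$\gam:(-\infty,0]\to\T^n$ with $\gam(0)=x$ for which equality holds a.e.
\end{itemize}
The last assertion reduces to the superlinear case by adding $(|p|-R)_+^2$ to $H_j$, with
$R>\|Dw\|_\infty$.

We shall also average in time. Let $V$ be Lipschitz, let $\del_j$ be continuous, and
suppose that $(V_j)_t+H_j(x,DV_j)+(BV)_j\le-\del_j(x,t)$ a.e. By Jensen's inequality,
$\bar v:=\tau^{-1}\int_0^\tau V\,dt$ satisfies
\begin{equation}\label{avg}
H_j(x,D\bar v_j)+(B\bar v)_j\le
-\frac1\tau\Big(V_j(x,\tau)-V_j(x,0)+\int_0^\tau\del_j(x,t)\,dt\Big)\quad\text{a.e.}
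\end{equation}

\begin{lem}\label{lem:rigid}
Let $V$ be a Lipschitz, time-periodic subsolution of the equations in {\rm(C)}, and let
$v$ be a subsolution of {\rm(E)}. If $x\in\cA$, then $V_j(x,t)-v_j(x)$ does not depend
on $j$.
\end{lem}

\begin{proof}
Suppose that this fails at $(x_0,t_0)$. By (A3) there are $b\in\R$ and $j,k$ with
$c_{jk}(x_0)>0$ such that $V_j>v_j+b$ and $V_k<v_k+b$ at $(x_0,t_0)$. The function $W$
with components $W_l:=\max\{V_l,v_l+b\}$ is a periodic subsolution. Near $(x_0,t_0)$ we
have $W_j=V_j$, and therefore
\[
(W_j)_t+H_j(x,DW_j)+(BW)_j\le(BW)_j-(BV)_j\le-c_{jk}(W_k-V_k)\le-\del
\]
for some $\del>0$. By \eqref{avg}, the average of $W$ over a period is a subsolution of
(E) which is strict at $(x_0,j)$. This contradicts $x_0\in\cA$.
\end{proof}

Fix $\lam>\max_{j,x}\sum_{k\ne j}c_{jk}(x)$. Given a subsolution $v$ of (E), let
$(\Gamma v)_j$ be the unique solution $w$ of the scalar discounted equation
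\begin{equation}\label{disc}
\lam w+H_j(x,Dw)=\lam v_j-(Bv)_j\quad\text{in }\T^n.
\end{equation}
It is Lipschitz by coercivity.

\begin{lem}\label{lem:strict}
For every subsolution $v$ of {\rm(E)} we have $\Gamma v\ge v$ on $\T^n$ and $\Gamma v=v$
on $\cA$. Moreover, there is a subsolution $z$ of {\rm(E)} which is strict at $(x,j)$ for
all $x\notin\cA$ and all $j\in I$.
\end{lem}

\begin{proof}
Since $v_j$ is a subsolution of \eqref{disc}, we have $d:=\Gamma v-v\ge0$. Almost
everywhere,
\begin{equation}\label{gain}
H_j(x,D(\Gamma v)_j)+(B\Gamma v)_j
=-\Big(\lam-\sum_{k\ne j}c_{jk}\Big)d_j-\sum_{k\ne j}c_{jk}d_k\le0 .
\end{equation}
Thus $\Gamma v$ is a subsolution of (E), and $d=0$ on $\cA$.

If $v$ is strict at $(x,k)$, then $v_k$ plus a small smooth bump at $x$ is still a
subsolution of the $k$-th equation \eqref{disc}, so $d_k(x)>0$. By \eqref{gain},
$\Gamma v$ is then strict at $(x,k)$, and at $(x,j)$ whenever $c_{jk}(x)>0$. By (A3),
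$\Gamma^mv$ is strict at $(x,j)$ for every $j$. Hence $\T^n\setminus\cA$ is covered by
countably many open sets, on the $N$-th of which some subsolution $z^N$ is strict in all
components. After adding constants, the $z^N$ are uniformly bounded by (P1), and we take
$z:=\sum_{N\ge1}2^{-N}z^N$. If $\cA=\T^n$, any subsolution will do.
\end{proof}

\begin{lem}\label{lem:max}
Let $v$ be a subsolution and $w$ a Lipschitz supersolution of {\rm(E)}. Then
$\max_{j,x}(v_j-w_j)(x)$ is attained at a point of $\cA$. In particular,
$\cA\ne\emptyset$.
\end{lem}

\begin{proof}
Let $v^\ep:=(1-\ep)v+\ep z$ with $0<\ep<1$, and let $(x,j)$ maximize $(v_j^\ep-w_j)(x)$.
Then $(B(v^\ep-w))_j(x)\ge0$. If $x\notin\cA$, then $v^\ep$ is strict at $(x,j)$, and
doubling the variables gives $p\in\R^n$ with
\[
H_j(x,p)+(Bv^\ep)_j(x)<0\le H_j(x,p)+(Bw)_j(x).
\]
This is impossible, so $x\in\cA$. Now let $\ep\to0$.
\end{proof}

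\section{Extremal Curves on the Aubry Set}\label{sec:curves}

Let $v$ be a subsolution of (E) and $j\in I$. A Lipschitz curve
$\gam:(-\infty,0]\to\cA$ is called \emph{$j$-extremal for $v$} if
\begin{equation}\label{extremal}
(v_j\circ\gam)'=L_j(\gam,\dot\gam)-(Bv)_j(\gam)\quad\text{a.e.}
\end{equation}
The index $j$ is fixed along the whole curve. By (P1) and (P3), all such curves have a
common Lipschitz constant.

\begin{thm}\label{thm:curves}
For every $x\in\cA$, $j\in I$ and every subsolution $v$ of {\rm(E)}, there is a
$j$-extremal curve $\gam$ for $v$ with $\gam(0)=x$.
\end{thm}

\begin{proof}
Let $\tilde v:=(v+z)/2$, with $z$ from Lemma \ref{lem:strict}, and let
$d:=\Gamma\tilde v-\tilde v$. The function $w:=(\Gamma\tilde v)_j$ solves
$H_j(x,Dw)=-\lam d_j-(B\tilde v)_j$. By (P3) there is a curve $\gam$ with $\gam(0)=x$ and
\[
(w\circ\gam)'=L_j(\gam,\dot\gam)-\lam d_j(\gam)-(B\tilde v)_j(\gam)\quad\text{a.e.}
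\]
Subtracting \eqref{dom} for $\tilde v_j$, we get $(d_j\circ\gam)'\ge-\lam d_j(\gam)$. So
$e^{\lam s}d_j(\gam(s))$ is nondecreasing and nonnegative. It vanishes at $s=0$ by Lemma
\ref{lem:strict}, hence it vanishes identically.

Thus \eqref{extremal} holds for $\tilde v$. Since $v$ and $z$ both satisfy
\eqref{extremal} with ``$\le$'', it holds for each of them. If $\gam(s_0)\notin\cA$, the
strictness of $z$ and \eqref{dom} give a strict inequality for $z$ near $s_0$, which is a
contradiction. Hence $\gam$ stays in $\cA$.
\end{proof}

\begin{thm}[Transport of the Phase]\label{thm:phase}
Let $(\om,v,\phi)$ be a mode. On $\cA$ the components $\phi_1,\dots,\phi_m$ are equal to
one function $\phi_*$. For every $j$ and every $j$-extremal curve $\gam$ for $v$,
\begin{equation}\label{phase}
\phi_*(\gam(s))=e^{-i\om s}\phi_*(\gam(0))\quad\text{for all }s\le0.
\end{equation}
\end{thm}

\begin{proof}
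The first assertion is Lemma \ref{lem:rigid} for $V=v+\re(e^{i\om t}\phi)$. In
particular, $B\phi=0$ on $\cA$. By \eqref{mode} we may apply \eqref{dom} to
$v_j+\re(\zeta\phi_j)$. Subtracting \eqref{extremal} yields
\[
\re\big(\zeta\,[(\phi_j\circ\gam)'+i\om\phi_j(\gam)]\big)\le0\quad\text{a.e.}
\]
for $\zeta=\pm1,\pm i$. Hence $(\phi_j\circ\gam)'=-i\om\phi_j(\gam)$ a.e.
\end{proof}

\section{The Convergence Criterion}\label{sec:crit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is clear that (i) implies (ii).

\emph{(ii) implies (iii).} Let $(\om,v,\phi)$ be a mode with $\phi_j(x_0)\ne0$ and
$x_0\in\cA$. Multiplying $\phi$ by a constant of modulus one, we may assume that
$\phi_j(x_0)=-\rho<0$. Put $V:=v+\re(e^{i\om t}\phi)$ and $\tau:=2\pi/\om$, and let $u$
solve (C) with $g=V(\cdot,0)$. By comparison $u\ge V$. In particular
$u(\cdot,\tau)\ge u(\cdot,0)$, and hence $u(\cdot,t+\tau)\ge u(\cdot,t)$ for all $t\ge0$.
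Therefore $u(\cdot,\cdot+N\tau)$ increases, as $N\to\infty$, to a $\tau$-periodic
solution $U\ge V$.

By \eqref{avg}, the average of $u$ over $[0,N\tau]$ is a subsolution of (E), and it is
strict at $(x,j)$ wherever $u_j(x,N\tau)>u_j(x,0)$. So $u(\cdot,N\tau)=u(\cdot,0)$ on
$\cA$. It follows that
\[
U_j(x_0,0)=v_j(x_0)-\rho<v_j(x_0)+\rho=V_j(x_0,\tau/2)\le U_j(x_0,\tau/2),
\]
and (ii) fails.

\emph{(iii) implies (i).} By (P1), the set of initial data for which $u$ converges is
closed, and the limits solve (E). So we may assume that $g$ is Lipschitz. Choose
$t_N\to\infty$ such that $u(\cdot,\cdot+t_N)$ converges locally uniformly to a bounded
Lipschitz solution $U$ on $\T^n\times\R$. It suffices to show that $U$ does not depend
on $t$. Indeed, $U$ then solves (E), and $\|u(\cdot,t)-U\|$ is nonincreasing and tends to
$0$ along $t_N$.

For fixed $h,h'$, the quantity $\|u(\cdot,t+h)-u(\cdot,t+h')\|$ is nonincreasing for large
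$t$, so it has a limit. Therefore
\[
\|U(\cdot,t+h)-U(\cdot,t+h')\|=\|U(\cdot,h)-U(\cdot,h')\|\quad\text{for all }t\in\R.
\]
Since $\{U(\cdot,h)\}_{h\in\R}$ is precompact in $C(\T^n)^m$, the time translates of $U$
are precompact for uniform convergence on $\T^n\times\R$. By Bochner's criterion,
$t\mapsto U(\cdot,t)$ is almost periodic with values in $C(\T^n)^m$. We use two classical
properties of such functions \cite{LZ}. The means
\[
\phi^\om:=\lim_{T\to\infty}\frac1T\int_0^Te^{-i\om s}U(\cdot,s)\,ds
\]
exist in norm and are unchanged if $[0,T]$ is translated. A scalar almost periodic
function is determined by these means.

Fix $\om>0$, and let $T\to\infty$ through multiples of $2\pi/\om$. Then
\[
\frac1T\int_0^T(1+\cos\om s)\,U(x,t+s)\,ds\longrightarrow
\phi^0(x)+\re\big(e^{i\om t}\phi^\om(x)\big).
\]
The weight on the left is nonnegative and has total mass one. By (P2), the limit is a
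Lipschitz subsolution, that is, $(\om,\phi^0,\phi^\om)$ is a mode. By (iii),
$\phi^\om=0$ on $\cA$ for all $\om>0$, and by conjugation for all $\om\ne0$. Thus
$U(x,\cdot)$ is constant for every $x\in\cA$.

Finally, by (P2), $\ol U:=\sup_tU(\cdot,t)$ is a subsolution of (E) and
$\ul U:=\inf_tU(\cdot,t)$ is a Lipschitz supersolution. They agree on $\cA$, so Lemma
\ref{lem:max} gives $\ol U\le\ul U$. Hence $U$ does not depend on $t$.
\end{proof}

\section{The Proof of Convergence}\label{sec:conv}

The main step is to show that a mode forces resonance.

\begin{thm}\label{thm:local}
Let $(\om,v,\phi)$ be a mode, and let $x_0\in\cA$ satisfy $\phi_*(x_0)\ne0$. Then every
admissible family $(H_j(x_0,\cdot))_{j\in J}$ is resonant at the levels
$(a_j(x_0))_{j\in J}$.
\end{thm}

We prove this by blowing up at $x_0$. Multiplying $\phi$ by a constant of modulus one, we
assume that $\phi_*(x_0)=i\rho$ with $\rho>0$. Put
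\[
h_j:=H_j(x_0,\cdot),\qquad a_j:=a_j(x_0),\qquad\al:=\om\rho,
\]
and let $R$ be a Lipschitz constant for $v$, $\phi$ and the extremal curves.

A \emph{configuration} consists of a closed set $K\subset\R^n$ containing $0$ and of
$R$-Lipschitz functions $\psi_j,\theta_j:\R^n\to\R$ ($j\in J$) vanishing at $0$, with the
following properties.
\begin{itemize}
\item[(K1)] $h_j(D\psi_j\pm D\theta_j)\le a_j\pm\al$ a.e.
\item[(K2)] On $K$, all the $\theta_j$ are equal to one function $\theta$.
\item[(K3)] For every $y\in K$ and $j\in J$ there is a $j$-curve
$\gam:(-\infty,0]\to K$ with $\gam(0)=y$.
\end{itemize}
Here a \emph{$j$-curve} is an $R$-Lipschitz curve in $K$, defined on an interval, such
that for all $s<t$ and all $p\in\R^n$,
\begin{equation}\label{jcurve}
\begin{aligned}
\theta(\gam(t))-\theta(\gam(s))&=\al(t-s),\\
\psi_j(\gam(t))-\psi_j(\gam(s))&\ge p\cdot(\gam(t)-\gam(s))+(t-s)(a_j-h_j(p)).
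\end{aligned}
\end{equation}
Given a configuration, points $y_N\in K$ and numbers $r_N>0$, consider the sets
$(K-y_N)/r_N$, the functions $(\psi_j(y_N+r_N\,\cdot)-\psi_j(y_N))/r_N$, and the same
rescalings of $\theta_j$. Along a subsequence, the functions converge locally uniformly
and the sets converge in the sense of Kuratowski. Limits of $j$-curves, rescaled in both
space and time, are $j$-curves, and (K1) is stable by convexity. So the limit is again a
configuration. We call it a \emph{rescaled limit}.

\begin{lem}\label{lem:exist}
A configuration exists.
\end{lem}

\begin{proof}
Lift everything to $\R^n$. Take a subsequential limit, as $r\to0$, of
\[
K^r:=\frac{\cA-x_0}{r},\qquad\psi_j^r(y):=\frac{v_j(x_0+ry)-v_j(x_0)}{r},\qquad
\theta^r_j(y):=\frac{\re\phi_j(x_0+ry)}{r}.
\]
At $x_0$ we have $-(Bv)_j=a_j$ and $\re(i\om\phi_j+(B\phi)_j)=-\al$. So \eqref{mode} with
$\zeta=\pm1$ gives (K1). Theorem \ref{thm:phase} gives (K2).

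Let $y\in K$ be the limit of points $y_r\in K^r$. Let $\gam^r$ be a $j$-extremal curve for
$v$ ending at $x_0+ry_r$, and let $\gam$ be a subsequential limit of
$(\gam^r(r\,\cdot)-x_0)/r$. By \eqref{phase},
\[
\theta(\gam(s))-\theta(\gam(0))
=\lim_{r\to0}\frac1r\re\big((e^{-i\om rs}-1)\phi_*(x_0+ry_r)\big)=\al s.
\]
The inequality in \eqref{jcurve} follows from \eqref{extremal}, from
$L_j(x,q)\ge p\cdot q-H_j(x,p)$, and from the continuity of $H_j$ and $Bv$.
\end{proof}

\begin{lem}\label{lem:flat}
Consider a configuration, and let $\Phi$ be a Lipschitz map from a nonempty open subset
of $\R^d$ into $K$. There are a point $z_0$ at which $\Phi$ is differentiable and a
rescaled limit in which $T:=D\Phi(z_0)(\R^d)\subset K$ and all the $\psi_j,\theta_j$ are
linear on $T$. If $\Phi$ is a $k$-curve, then $s\mapsto s\Phi'(z_0)$, $s\in\R$, is a
$k$-curve of this limit.
\end{lem}

\begin{proof}
By Rademacher's theorem, choose $z_0$ at which $\Phi$ and all the $\psi_j\circ\Phi$,
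$\theta_j\circ\Phi$ are differentiable. Take $y_N=\Phi(z_0)$ and $r_N\to0$. Since $\psi_j$
is Lipschitz, its rescalings converge at $D\Phi(z_0)z$ to $D(\psi_j\circ\Phi)(z_0)z$,
which is linear in $z$. The same holds for $\theta_j$. The other assertions follow
because the rescalings of $\Phi$ converge to $D\Phi(z_0)$.
\end{proof}

\begin{lem}\label{lem:HB}
Let $Z\subset\R^n$ be compact and convex, and let $w$ be Lipschitz with $w(0)=0$ and
$Dw\in Z$ a.e. Suppose that $w$ is linear on a subspace $T$. For every $y\in\R^n$ there
is $p\in Z$ such that $p\cdot y'=w(y')$ for all $y'\in T\cup\{y\}$.
\end{lem}

\begin{proof}
Let $\sigma$ be the support function of $Z$, so that $w(y_1)-w(y_2)\le\sigma(y_1-y_2)$.
Let $\ell$ be the linear function on $T+\R y$ which agrees with $w$ on $T\cup\{y\}$. Every
vector of $T+\R y$ lies in $T$ or is a positive multiple of $\pm(y-y')$ with $y'\in T$.
Hence $\ell\le\sigma$, and the Hahn--Banach theorem gives $p$.
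\end{proof}

\begin{lem}\label{lem:straight}
Suppose that $h_j$ is differentiable outside the set of its minimizers. If a configuration
has a $j$-curve $s\mapsto sq_j$, $s\in\R$, then
\begin{equation}\tag{S$_j$}
s\mapsto y+sq_j,\ s\le0,\ \text{ is a $j$-curve for every }y\in K.
\end{equation}
\end{lem}

\begin{proof}
We first show that in any configuration every $j$-curve $\gam$ is affine. By (K1) and
convexity, $h_j(D\psi_j)\le a_j$ a.e., and $a_j>\min h_j$. Fix $s<t$. By Lemma
\ref{lem:HB} with $T=\{0\}$, applied after a translation, there is $p$ with
$h_j(p)\le a_j$ and
\[
\psi_j(\gam(t))-\psi_j(\gam(s))=p\cdot(\gam(t)-\gam(s)).
\]
The function $r\mapsto\psi_j(\gam(r))-p\cdot\gam(r)-r(a_j-h_j(p))$ is nondecreasing by
\eqref{jcurve}, and its increment on $[s,t]$ is $-(t-s)(a_j-h_j(p))\le0$. So it is
constant on $[s,t]$, and $h_j(p)=a_j$. Thus, on every subinterval, $p$ maximizes the right
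hand side of the inequality in \eqref{jcurve}. This means that all difference quotients
of $\gam$ in $[s,t]$ belong to $\pl h_j(p)=\{Dh_j(p)\}$. Hence $\gam$ is affine.

In particular, the curve given by (K3) has the form $y+sq$. In a rescaled limit with
$y_N=0$ and $r_N\to\infty$, both $sq$ $(s\le0)$ and $sq_j$ $(s\ge0)$ are $j$-curves. Their
concatenation is a $j$-curve, so it is affine, and $q=q_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We claim that there are a configuration, a subspace $T$ on which all the
$\psi_j,\theta_j$ are linear, and $j$-curves $\gam_j$ on $(-\infty,0]$ with
$\gam_j(0)=0$, such that all but at most one of the vectors $q_j:=-\gam_j(-1)$, $j\in J$,
belong to $T$.

If $J$ has one element, take $T=\{0\}$. If $J=\{k,l\}$, apply Lemma \ref{lem:flat} to a
$k$-curve. This gives $T=\R q_k$ and $\gam_k(s)=sq_k$, and (K3) provides $\gam_l$.

In the remaining case, every $h_j$ is differentiable outside the set of its minimizers.
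For each $j\in J$ in turn, we apply Lemma \ref{lem:flat} to a $j$-curve and then Lemma
\ref{lem:straight}. Property (S$_j$) is inherited by rescaled limits, so we arrive at a
configuration in which (S$_j$) holds for all $j\in J$. Then
$\Phi(z):=\sum_{j\in J}z_jq_j$ maps $(-\infty,0)^J$ into $K$. One more application of
Lemma \ref{lem:flat} proves the claim, with $T=\operatorname{span}\{q_j\}_{j\in J}$ and
$\gam_j(s)=sq_j$.

Now fix $j\in J$. Apply Lemma \ref{lem:HB} to $w=\psi_j\pm\theta_j$ and
$Z=\{h_j\le a_j\pm\al\}$, taking for $-y$ the vector $q_l$ outside $T$ if there is one. We
have $-q_k\in K$ and $\theta(-q_k)=-\al$ for every $k\in J$. So we obtain $p_j^\pm$ with
\begin{equation}\label{ppm}
h_j(p_j^\pm)\le a_j\pm\al,\qquad
p_j^\pm\cdot q_k=-\psi_j(-q_k)\pm\al\quad\text{for all }k\in J.
\end{equation}
By \eqref{ppm} with $k=j$ and \eqref{jcurve} for $\gam_j$ on $[-1,0]$,
\[
p_j^\pm\cdot q_j\ge p\cdot q_j-h_j(p)+a_j\pm\al\quad\text{for all }p\in\R^n.
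\]
The choice $p=p_j^\pm$ shows that $h_j(p_j^\pm)=a_j\pm\al$. The same inequality then says
that $q_j\in\pl h_j(p_j^\pm)$. In particular, $h_j$ is affine on the segment
$[p_j^-,p_j^+]$. Therefore $p_j:=(p_j^++p_j^-)/2$ and $\xi_j:=(p_j^+-p_j^-)/2$ satisfy
\eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
By Theorem \ref{thm:local}, for every mode the continuous function $\phi_*$ vanishes on a
dense subset of $\cA$. So it vanishes on $\cA$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Case (a) is Theorem \ref{thm:res} with $J=\{j\}$, since a strictly convex function is
never resonant.

For (b) and (c), suppose that the convergence property fails. By Theorem \ref{thm:main},
there are a mode $(\om,v,\phi)$ and $x_0\in\cA$ with $\rho:=|\phi_*(x_0)|>0$. Let $\gam$
be a $j$-extremal curve for $v$ ending at $x_0$. By Theorem \ref{thm:phase},
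$|\phi_j|=\rho$ and $B\phi=0$ along $\gam$.

In case (b), \eqref{mode} and continuity give
$H_j(x,0)+(Bv)_j+|i\om\phi_j+(B\phi)_j|\le0$ for all $x$. Since
$L_j(x,q)\ge-H_j(x,0)$, it follows from \eqref{extremal} that
$(v_j\circ\gam)'\ge\om\rho$ a.e.\ on $(-\infty,0]$. This is impossible because $v_j$ is
bounded.

In case (c), let $f:=(Bv)_j-|(B\phi)_j|$. By \eqref{mode},
$V_j:=v_j+\re(e^{i\om t}\phi_j)$ is a subsolution of $w_t+H_j(x,Dw)+f=0$. Let $w$ be the
solution with $w(\cdot,0)=V_j(\cdot,0)$, so that $w\ge V_j$. Since $f=(Bv)_j$ along
$\gam$, we get from \eqref{dom}, \eqref{extremal} and \eqref{phase} that
\[
w(x_0,t)\le V_j(\gam(-t),0)+\int_{-t}^0\big(L_j(\gam,\dot\gam)-f(\gam)\big)\,ds
=v_j(x_0)+\re\phi_*(\gam(-t))=V_j(x_0,t).
\]
Hence $w(x_0,\cdot)=V_j(x_0,\cdot)$ is periodic and not constant, which contradicts (c).
\end{proof}

\section{Sharpness of the Results}\label{sec:sharp}

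In this section the ergodic constant is no longer normalized.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Admissibility is unchanged when $h_j$ is replaced by $h_j(M\,\cdot+P_j)+f_j$. So is
resonance at some levels, since $\xi_j$ and $q_j$ become $M^{-1}\xi_j$ and $M^Tq_j$. Thus,
if the family is not resonant, Theorem \ref{thm:res} gives convergence.

Conversely, assume \eqref{res} with $J=I$. The $\xi_j$ all define the same nonzero linear
function on $\operatorname{span}\{q_k\}$, whose dimension we call $d$. Write
$x=(x',x'')\in\T^d\times\T^{n-d}$. We can choose a constant matrix $M$ such that
\[
\tilde q_j:=M^Tq_j\in\R^d\times\{0\},\qquad
M^{-1}\xi_j=\al(e_1+\eta_j),\quad\eta_j\in\{0\}\times\R^{n-d}.
\]
Then $G_j(p):=h_j(Mp+p_j)-h_j(p_j)$ satisfies
\[
G_j(p)\ge\tilde q_j\cdot p\quad\text{for all }p,\qquad
G_j(s(e_1+\eta_j))=s\quad\text{for }|s|\le\al.
\]
Choose smooth periodic functions $\chi_j(x'')$ which vanish at $x''=0$ and have gradient
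$\eta_j$ there. Put
\[
W_j(x,t):=\frac{\al}{2\pi}\sin2\pi\big(x_1-t+\chi_j(x'')\big),
\]
and take $c_{jk}=1$ for all $j\ne k$. The Lipschitz function $(W_j)_t+G_j(DW_j)+(BW)_j$
vanishes on $\{x''=0\}$. So $W$ is a subsolution for
\[
H_j(x,p):=G_j(p)-\Lambda\dist(x'',0)
\]
if $\Lambda$ is large. When $d=n$, the variable $x''$ and the last term are absent.

Let $u$ solve (C) with $g=W(\cdot,0)$, so that $u\ge W$. Adding the equations gives
\[
\sum_j\big((u_j)_t+\tilde q_j\cdot Du_j\big)\le m\Lambda\dist(x'',0)\quad\text{a.e.}
\]
We integrate in $x'$ and $t$, and then let $x''\to0$, to find
\[
\sum_j\int_{\T^d}u_j(x',0,t)\,dx'\le0=\sum_j\int_{\T^d}W_j(x',0,t)\,dx'.
\]
Hence $u=W$ on $\{x''=0\}$, and the convergence property fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
The set $\cA$ is nonempty and translation invariant, so $\cA=\T^n$. If $v$ is a
subsolution of (E), then so is its mean $\bar v\in\R^m$. Since $\bar v$ is nowhere strict,
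\begin{equation}\label{const}
H_j(0)+(B\bar v)_j=c\quad\text{for all }j.
\end{equation}
If $\kappa$ and $\beta$ exist, then $u_j=\bar v_j-ct+\ep\sin2\pi(\kappa\cdot x-\beta t)$
is a solution for small $\ep>0$, and the convergence property fails.

Conversely, if it fails, there is a mode $(\om,v,\phi)$ with $\phi\not\equiv0$. Choose
$\kappa\in\Z^n$ with $b:=\int_{\T^n}\phi(y)e^{-2\pi i\kappa\cdot y}\,dy\ne0$. Average
$v(x+y)+\re(e^{i\om(t+s)}\phi(x+y))$ over $(y,s)\in\T^n\times[0,2\pi/\om]$ with the weight
$1+\cos(2\pi\kappa\cdot y+\om s)$. This shows that
$(\om,\bar v,\frac12be^{2\pi i\kappa\cdot x})$ is a mode. By Theorem \ref{thm:phase},
$b_1=\dots=b_m$. So \eqref{mode} and \eqref{const} give
\[
H_j(s\kappa)+\frac{\om}{2\pi}s\le H_j(0)\quad\text{for }|s|\le\pi|b_1|.
\]
A convex function with an interior maximum is constant. Hence equality holds, which is
the assertion with $\beta=-\om/2\pi$. Note that it forces $\kappa\ne0$.
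\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
We work on $(\R/2\pi\Z)^2$, which differs from $\T^2$ by a dilation. We look for a
traveling wave $u_j(x,y,t)=F_j(x-t,y)$, and write $D=(\pl_s,\pl_y)$ for functions of
$(s,y)$. Let
\[
F_1(s,y):=(15+2\cos y)\sin s+\sin y\,\sin2s,\qquad
Q(y,r):=(15+2\cos y)r+2(2r^2-1)\sin y.
\]
Then
\[
DF_1=\big(Q(y,\cos s),\ 2\sin s\,(\cos y\cos s-\sin y)\big),
\]
and $\pl_rQ\ge5$ for $|r|\le1$. Consider the compact sets
$Y_1:=\{|\sin y|\le2|\cos y|\}$ and $Y_2:=\{|\sin y|\ge2|\cos y|\}$. Choose a smooth
periodic $P:\R\to\R^2$ with $P(y)=(Q(y,\tan y),0)$ on $Y_1$. For $\del>0$ put
\[
G:=|DF_1-P(y)|^2,\qquad F_2:=F_1+\del G.
\]
We claim that, if $\del$ is small,
\begin{equation}\label{claim}
DF_2(s,y)=DF_2(s',y)\quad\text{implies}\quad G(s,y)=G(s',y).
\end{equation}
We use the fact that a continuous family of $C^1$ embeddings of the circle, indexed by a
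compact set, remains a family of embeddings under uniformly $C^1$-small perturbations.

For $y\in Y_2$, the factor $\cos y\cos s-\sin y$ never vanishes, and $s\mapsto DF_1(s,y)$
is an embedding. Indeed, the first component determines $\cos s$, and the second then
determines $\sin s$. Moreover, the first component has nonzero derivative where
$\sin s\ne0$, and the second where $\sin s=0$. So $s\mapsto DF_2(s,y)$ is injective for
small $\del$, and \eqref{claim} holds.

For $y\in Y_1$ we have $DF_1-P=\eta E$, where
\[
\eta:=\cos s-\tan y,\qquad
E=(E_1,E_2):=\big(15+2\cos y+4\sin y\,(\cos s+\tan y),\ 2\cos y\sin s\big).
\]
Note that $E_1\ge1$. By the same argument as above, $s\mapsto(\eta E_1,E_2/E_1)$ is an
embedding. Since $G=\eta^2|E|^2$, we have
\[
DF_2-P=\eta E^\del,\qquad E^\del:=E+\del\big(2|E|^2D\eta+\eta D|E|^2\big).
\]
For small $\del$, therefore, $E_1^\del>0$ and
$s\mapsto(\eta E^\del_1,E^\del_2/E^\del_1)$ is injective. Suppose that
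$DF_2(s,y)=DF_2(s',y)$. If the common value differs from $P(y)$, injectivity gives
$s=s'$. Otherwise $\eta=0$, and hence $G=0$, at both points. This proves \eqref{claim}.

By \eqref{claim}, the formula
\[
H_2\big(y,DF_2(s,y)\big):=\pl_sF_2(s,y)-\del G(s,y)
\]
defines a function on the compact set $\Sigma:=\{(y,DF_2(s,y))\}$. It is continuous,
because a continuous surjection between compact Hausdorff spaces is a quotient map.
Extend it to a bounded continuous function of $(y,p)$, and add $\dist((y,p),\Sigma)$ to
make it coercive. Finally, let
\[
H_1(y,p):=p_1+\del|p-P(y)|^2.
\]
Since $F_2-F_1=\del G$, we have
\[
-\pl_sF_1+H_1(y,DF_1)+F_1-F_2=0,\qquad-\pl_sF_2+H_2(y,DF_2)+F_2-F_1=0.
\]
Thus $u_j=F_j(x-t,y)$ is a smooth solution of (C), periodic and not constant in $t$.
\end{proof}

\begin{rem}
Adding $p_3^2+\dots+p_n^2$ to both Hamiltonians gives the same example in every dimension
$n\ge2$. So in these dimensions the convexity of the other Hamiltonians cannot be omitted
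from Theorem \ref{thm:one}(a).
\end{rem}

\end{document}
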